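\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ol}{\overline}

\title[Sectional-hyperbolic Lyapunov stable sets]{Homoclinic classes and attraction for sectional-hyperbolic Lyapunov stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37D30; Secondary: 37C29, 37C70}
\keywords{Sectional-hyperbolic set, Lyapunov stable set, Homoclinic class, Attractor.}

\begin{document}

\begin{abstract}
We prove that every sectional-hyperbolic Lyapunov stable set contains finitely many nontrivial homoclinic classes which attract an open and dense subset of a neighbourhood. If the set is transitive, then it is a homoclinic class, and it is an attractor provided that its central subbundle is two-dimensional. Smooth examples show that the last conclusion fails in every higher central dimension, and that without transitivity it fails already for three-dimensional flows.
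\end{abstract}

\maketitle

\section{Introduction}

\noindent
A hyperbolic Lyapunov stable set is attracting, and if it is also transitive then it is a homoclinic class. One would like to know how much of this remains true for the {\em sectional-hyperbolic sets} of \cite{memo}, which include the geometric and multidimensional Lorenz attractors.

Periodic orbits were found in three-dimensional attracting sets by Bautista and Morales \cite{bm}, and in three-dimensional Lyapunov stable sets by Nakai \cite{n}. Arbieto, Morales and Lopez \cite{aml} then proved that a sectional-hyperbolic Lyapunov stable set of any dimension contains a nontrivial homoclinic class. More is known if the set is assumed to attract. Sectional-hyperbolic attractors are homoclinic classes in dimension three \cite{apu} and for $C^2$ flows \cite{y}. Araujo \cite[Theorem C]{a} showed that the stable manifolds of finitely many periodic orbits are dense in the basin of a sectional-hyperbolic attracting set. More is also known for typical flows. By Pacifico, Yang and Yang \cite{pyy}, a sectional-hyperbolic Lyapunov stable chain recurrence class of a $C^1$ generic flow is an attractor. Crovisier and Yang \cite{cy} proved that it is an attractor and a homoclinic class for a $C^1$ open and dense set of flows (see \cite{rv} for generic classes which are not Lyapunov stable).

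For an arbitrary flow, the question of whether sectional-hyperbolic Lyapunov stable sets are attracting is recorded as open in \cite{bs} and \cite{cy}, and for transitive sets in \cite{ams}. Bautista and S\'anchez \cite{bs} answered it positively for transitive sets with two-dimensional central subbundle and a unique Lorenz-like singularity, assumed to be of boundary type. In this paper we strengthen the theorem of \cite{aml} and settle this question in every dimension, with and without transitivity. We need some definitions to state the results.

A {\em flow} is a $C^1$ vector field $X$ on a closed Riemannian manifold $M$, and $X_t$ is its time-$t$ map. A nonempty compact invariant set $\Lambda$ is {\em Lyapunov stable} if it has a basis of positively invariant neighbourhoods. It is {\em attracting} if, in addition, $\omega(x)\subset\Lambda$ for all $x$ near $\Lambda$. It is {\em transitive} if $\Lambda=\omega(x)$ for some $x\in\Lambda$, and an {\em attractor} is a transitive attracting set. The {\em homoclinic class} $H(\gamma)$ of a hyperbolic periodic orbit $\gamma$ is the closure of the set of transversal intersections of $W^s(\gamma)$ and $W^u(\gamma)$. It is transitive and has dense periodic orbits, and it is {\em nontrivial} if $H(\gamma)\neq\gamma$. The {\em chain recurrence class} of $\gamma$ consists of the points joined to $\gamma$, in both directions, by pseudo-orbits with arbitrarily small jumps.

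The set $\Lambda$ is {\em sectional-hyperbolic} if its singularities are hyperbolic and there are a continuous invariant splitting $T_\Lambda M=E\oplus F$, with constant dimensions $\dim E\geq1$ and $\dim F\geq2$, and constants $K,\lambda>0$ such that
\begin{gather*}
\|DX_t|_{E_p}\|\leq Ke^{-\lambda t},\qquad
\|DX_t|_{E_p}\|\cdot\|DX_{-t}|_{F_{X_t(p)}}\|\leq Ke^{-\lambda t},\\
|\det DX_t|_L|\geq K^{-1}e^{\lambda t}
\end{gather*}
for all $p\in\Lambda$, $t\geq0$ and all planes $L\subset F_p$. We call $F$ the {\em central subbundle}.

\begin{theorem}
\label{ThA}
For every sectional-hyperbolic Lyapunov stable set $\Lambda$ there are periodic orbits $\gamma_1,\dots,\gamma_m\subset\Lambda$ and a neighbourhood $V$ of $\Lambda$ such that:
\begin{enumerate}
\item $H(\gamma_i)=\ol{W^u(\gamma_i)}$ is a nontrivial homoclinic class contained in $\Lambda$;
\item $W^s(\gamma_1)\cup\dots\cup W^s(\gamma_m)$ is dense in $V$;
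\item for $x$ in an open and dense subset of $V$ we have $\omega(x)\subset H(\gamma_i)$ for some $i$, with equality for $x$ in a residual subset.
\end{enumerate}
If $\Lambda=\omega(x)$ for some $x\in M$, in particular if $\Lambda$ is transitive, then $\Lambda$ is a homoclinic class.
\end{theorem}

\begin{theorem}
\label{ThB}
A sectional-hyperbolic Lyapunov stable set with $\dim F=2$ is attracting if its periodic orbits are dense in it. In particular, it is an attractor if it is transitive.
\end{theorem}

Neither hypothesis of Theorem \ref{ThB} can be dropped. Thus Theorem \ref{ThA} does not reduce to the attracting case, and the results of \cite{pyy}, \cite{cy} on attraction do not extend to all flows.

\begin{theorem}
\label{ThC}
For all integers $n>d\geq2$ there is a $C^\infty$ flow on a closed $n$-manifold with a sectional-hyperbolic Lyapunov stable chain recurrence class $\Lambda$ such that $\dim F=d$ and every neighbourhood of $\Lambda$ contains a periodic orbit disjoint from $\Lambda$. In particular, $\Lambda$ is not attracting. If $d\geq3$, then $\Lambda$ is a homoclinic class, hence transitive.
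\end{theorem}

The proof of Theorem \ref{ThA} relies on the growth of disks tangent to the central cone, an idea used for attractors and attracting sets in \cite{bm}, \cite{cy}, \cite{a}. The examples are built from a derived-from-Anosov attractor \cite{s}, \cite{w}, saddles which blow up a point into a sphere as in \cite{bpv}, and an infinitely renormalizable expanding interval map with a hole.

\section{Proof of Theorem \ref{ThA}}

\noindent
In this section and the next, $\Lambda$ is a sectional-hyperbolic Lyapunov stable set and $k=\dim F-1$. We use the following standard facts (see \cite{ap}, \cite{am}, \cite{hps}).

We have $X(p)\in F_p$ for $p\in\Lambda$. Each periodic orbit $\gamma\subset\Lambda$ is a hyperbolic saddle, and $W^u(\gamma)$ is contained in $\Lambda$ and tangent to $F$. Each singularity $\sigma\in\Lambda$ satisfies $\dim W^s(\sigma)\leq\dim E+1$, so it is not a sink. Each $q\in\Lambda$ has a strong stable manifold $W^{ss}(q)$ tangent to $E_q$. Two of these are equal or disjoint, and the local ones $W^{ss}_\epsilon(q)$ are uniformly contracted $C^1$ disks depending continuously on $q$.

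Extend $E$ and $F$ continuously and let $\mathcal C=\{v^E+v^F:\|v^E\|\leq\theta\|v^F\|\}$, where $0<\theta<1$ is small. There are a positively invariant open neighbourhood $U$ of $\Lambda$ and $\lambda'>0$ such that, on $U$ and for all large $t$, $DX_t$ preserves $\mathcal C$ and multiplies the area of the planes in $\mathcal C$ by at least $e^{\lambda't}$. Moreover, $DX_t(\mathcal C)$ is as close to $F$ as we wish if $t$ is large and the orbit is close to $\Lambda$.

Around the singularities $\sigma\in\Lambda$ take small disjoint boxes $Q_\sigma=\{|x^s|\leq r,\ |x^u|\leq r\}\subset U$ in adapted coordinates. Then $X$ points strictly inwards along $|x^s|=r$ and strictly outwards along the {\em exit face} $|x^u|=r$, and the points which stay in $Q_\sigma$ in the future form the local stable manifold. Let $Q=\bigcup Q_\sigma$. Every regular orbit has points outside $Q$. Fix $a>0$ such that $\|X\|>2a$ on $\Lambda\setminus\operatorname{int}Q$ and $\|v\wedge X\|>2a\|v\|$ for all $v\neq0$ tangent to an exit face. Put
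$$
\Lambda_a=\{p\in\Lambda:\|X(p)\|\geq a\}.
$$
For a fixed small $\epsilon>0$ and $q\in\Lambda_a$, the set $W^{cs}(q)=\bigcup_{|t|<\epsilon}X_t(W^{ss}_\epsilon(q))$ is a $C^1$ disk of codimension $k$, tangent at $q$ to $E_q\oplus\R X(q)$. For a periodic orbit $\gamma\subset\Lambda$ define
$$
I(\gamma)=\bigcup_{q\in W^u(\gamma)}W^{ss}(q).
$$
This set is invariant and contains $W^s(\gamma)$, and $\omega(x)\subset\ol{W^u(\gamma)}$ for $x\in I(\gamma)$.

\begin{lemma}
\label{l.basic}
The set $I(\gamma)$ is open. If $q\in\Lambda_a$ and $X_t(q)\in W^{cs}(q)$ for some $t$ larger than a uniform constant, then $q$ is in the stable manifold of a periodic orbit of $\Lambda$.
\end{lemma}

\begin{proof}
A point of $I(\gamma)$ has a forward iterate in $W^{ss}_\epsilon(q)$ for some $q\in W^u(\gamma)$. Since $W^u(\gamma)$ is tangent to $F$, the disks $W^{ss}_\epsilon(q')$, for $q'$ in a small neighbourhood of $q$ in $W^u(\gamma)$, are pairwise disjoint. Their union is open by invariance of domain.

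For the second assertion, $X_{t'}(q)\in W^{ss}_\epsilon(q)$ for some $t'$ with $|t-t'|<\epsilon$. Hence $X_{t'}$ is a contraction of the closure of $W^{ss}_{2\epsilon}(q)$ into itself. Its fixed point is regular because $\epsilon$ is small, and its orbit is $\omega(q)\subset\Lambda$.
\end{proof}

A {\em $u$-manifold} is an immersed $k$-dimensional $C^1$ manifold $D$ in $U$, with the induced metric, such that
$$
TD\oplus\R X\subset\mathcal C\quad\text{and}\quad\|v\wedge X\|\geq a\|v\|\quad\text{for all }v\in TD.
$$

\begin{lemma}
\label{l.return}
There is $C\geq1$ with the following property. Each $p\in\Lambda_a$ has an arbitrarily small neighbourhood $O_p$, a $C^1$ submersion $y_p:O_p\to\R^k$ constant along local orbits with $y_p(p)=0$, a set $S_p\subset O_p$, and a $C^1$ map $P_p(x)=X_{\tau(x)}(x)$ on $O_p\setminus S_p$ with $\tau\geq1$, such that:
\begin{enumerate}
\item $C^{-1}\|v\|\leq|Dy_p\,v|\leq C\|v\|$ for $v$ tangent to a $u$-manifold in $O_p$.
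\item $P_p$ sends $u$-manifolds to $u$-manifolds on which $\|X\|>2a$, and expands their tangent vectors by at least $6C^2$.
\item If $p$ is not in the stable manifold of a singularity, then $S_p=\emptyset$ and $\tau$ is bounded. If $p\in W^s(\sigma)$, then $S_p=y_p^{-1}(0)$ is a neighbourhood of $p$ in $W^{cs}(p)$. In this case, after a bounded time the orbit of $x$ stays in $Q_\sigma$ until it exits at $P_p(x)$, and $P_p(x)$ approaches the local unstable manifold of $\sigma$ as $y_p(x)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_p$ be the projection onto $F_p\cap X(p)^\perp\cong\R^k$ along $E_p\oplus\R X(p)$. Its norm is uniformly bounded. If $v$ is tangent at $p$ to a $u$-manifold, then some $v'\in v+\R X(p)\subset\mathcal C$ has $F$-component $\pi_pv$. Therefore
$$
a\|v\|\leq\|v'\wedge X\|\leq2\|X\|_\infty\|\pi_pv\|.
$$
Using a flow box, choose $y_p$ with $Dy_p(p)=\pi_p$. Then (1) holds near $p$ with a uniform $C$. If $p\in W^s(\sigma)$, then $W^s(\sigma)$ contains $W^{cs}(p)$ and has the same dimension, so we can also require $y_p^{-1}(0)\subset W^{cs}(p)$.

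Fix a large $T$. In the first case of (3), take $t>T$ with $X_t(p)\notin Q$, and let $P_p$ be the holonomy to a small cross-section orthogonal to $X$ at $X_t(p)$. In the second case, take $t>T$ such that the forward orbit of $X_t(p)$ lies in $\operatorname{int}Q_\sigma$, and let $P_p(x)$ be the point where the orbit of $X_t(x)$ exits $Q_\sigma$. This gives (3). In both cases $P_p$ takes values in a section on which $\|v\wedge X\|\geq2a\|v\|$ and $\|X\|>2a$. As $DP_pv\in DX_\tau v+\R X$, the cone condition is preserved and
$$
\|X\|_\infty\|DP_pv\|\geq\|DX_\tau v\wedge DX_\tau X\|\geq e^{\lambda'T}a\|v\|.
$$
So (2) holds if $T$ is large.
\end{proof}

Cover $\Lambda_a$ by finitely many sets $O_p$. There are $\delta>0$ and a positively invariant open neighbourhood $U_1\subset U$ of $\Lambda$ such that the $2\delta$-ball around any $x\in U_1$ with $\|X(x)\|\geq a$ lies in one of them. We call a $u$-manifold {\em large, with centre $x$,} if its intrinsic closed $\delta$-ball around $x$ is compact. A {\em descendant of $D$ after time $t$} is a $u$-manifold parametrized by $x\mapsto X_{\tau(x)}(x)$, where $\tau\geq t$ is a $C^1$ function on an open subset of $D$.

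\begin{lemma}
\label{l.growth}
Every $u$-manifold in $U_1$ has, after any given time, a large descendant on which $\|X\|>2a$.
\end{lemma}

\begin{proof}
Suppose that the closed ball of radius $r\leq\delta$ around $x$ in $D$ is compact. It lies in some $O_p$. By Lemma \ref{l.return}(1) and the lifting of rays, $y_p|_D$ has an inverse branch $\xi$ on the open ball of radius $r/C$ around $y_p(x)$. This ball contains an open ball $B'$ of radius $r/(2C)$ which misses the origin. Then $\xi(B')$ misses $S_p$ and contains a compact ball of radius $r/(3C^2)$. Hence $P_p(\xi(B'))$ contains a compact ball of radius $2r$. Iterating, we reach the radius $\delta$ and keep it. Each step takes time at least $1$.
\end{proof}

Given $p\in\Lambda_a$, complete $y_p$ to coordinates $(y,z)$ centred at $p$. A large $u$-manifold with centre close to $p$ contains a graph $\Delta$ of uniformly bounded slope over a fixed small closed $y$-ball. For $q\in\Lambda_a$ close to $p$, the disk $W^{cs}(q)$ contains a graph of small slope over a fixed small $z$-ball. If the balls are suitably chosen, the two graphs meet transversally at a single point, which depends continuously on $q$. By compactness we obtain $\eta>0$ such that
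\begin{equation}
\label{e.cross}
\parbox{0.85\textwidth}{a large $u$-manifold whose centre is within $\eta$ of $q\in\Lambda_a$ meets $W^{cs}(q)$ transversally.}
\end{equation}

\begin{lemma}
\label{l.closing}
Every $u$-manifold contained in $\Lambda$ meets the stable manifold of a periodic orbit of $\Lambda$.
\end{lemma}

\begin{proof}
Let $D_1$ be a large descendant of the given $u$-manifold. Inductively, let $x_j$ be the centre of $D_j$, and let $D_{j+1}$ be a large descendant, after time $j$, of the $1/j$-ball around $x_j$ in $D_j$. Let $p\in\Lambda_a$ be an accumulation point of $(x_j)$. Take large $i<j$ with $x_i$ and $x_j$ very close to $p$, and let $\Delta\subset D_j$ be the graph above.

Each $w\in\Delta$ can be written as $X_{t(w)}(q(w))$, where $t(w)\geq i$ and $q(w)\in D_i$ is within $1/i$ of $x_i$ and depends continuously on $w$. Send $w$ to the intersection point of $\Delta$ with $W^{cs}(q(w))$. By Brouwer's theorem this map has a fixed point $w$. Lemma \ref{l.basic} applies to $q(w)$, whose orbit meets the given $u$-manifold.
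\end{proof}

The next lemma is where Lyapunov stability replaces attraction.

\begin{lemma}
\label{l.finite}
There are a finite set $\Gamma$ of periodic orbits of $\Lambda$ and a positively invariant open neighbourhood $V$ of $\Lambda$ such that every $u$-manifold in $V$ meets $W^s(\gamma)$ transversally for some $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of points of $\Lambda_a$ which lie in the stable manifold of a periodic orbit of $\Lambda$. It has a finite $\eta/2$-dense subset, and we let $\Gamma$ be the corresponding set of periodic orbits. By \eqref{e.cross}, it is enough to find $V$ such that every $u$-manifold in $V$ has a large descendant with centre within $\eta/2$ of $\mathcal S$.

Suppose there is no such $V$, and take positively invariant neighbourhoods $V_j$ shrinking to $\Lambda$. By Lemma \ref{l.growth} there are large $u$-manifolds $D_j\subset V_j$, which are descendants after time $j$ of $u$-manifolds in $V_j$, whose centres converge to some $p\in\Lambda\setminus\ol{\mathcal S}$ with $\|X(p)\|\geq2a$. Slide the graphs $\Delta_j\subset D_j$ along the flow into a small cross-section $N$ orthogonal to $X$ at $p$. We get graphs over a fixed ball whose tangent spaces approach $F\cap TN$ uniformly. By the Arzel\`a--Ascoli theorem, a subsequence converges in the $C^1$ topology to a disk through $p$, contained in $\Lambda$ and tangent to $F\cap TN$. The small neighbourhoods of $p$ in this disk are $u$-manifolds. Lemma \ref{l.closing} gives $p\in\ol{\mathcal S}$, a contradiction.
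\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Take $\Gamma$ and $V$ from Lemma \ref{l.finite}. Shrinking $V$, we can assume that $\|X\|>2a$ and $X$ is close to $F$ on $V\setminus Q$. Then small disks tangent to $F\cap X^\perp$ at a point of $V\setminus Q$ are $u$-manifolds. The stable manifolds of the singularities are meagre, so every nonempty open subset of $V$ has a forward image which meets $V\setminus Q$ and hence contains a $u$-manifold. In particular $\Gamma\neq\emptyset$. Similarly, every nonempty open subset of $W^u(\gamma)$, $\gamma\in\Gamma$, has a backward image which contains a $u$-manifold.

Write $\gamma\to\gamma'$ if $W^u(\gamma)$ meets $W^s(\gamma')$. Such an intersection is transversal, since these manifolds contain the directions $F$ and $E$ respectively. By the inclination lemma, $\to$ is a preorder on $\Gamma$. Choose one orbit in each terminal equivalence class and call them $\gamma_1,\dots,\gamma_m$. Then $\gamma_i\to\gamma_j$ only if $i=j$. By the inclination lemma again, every $u$-manifold in $V$ meets some $W^s(\gamma_i)$ transversally. This proves (2). It also shows that the transversal homoclinic points of $\gamma_i$ are dense in $W^u(\gamma_i)$, which proves (1).

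By (2) and Lemma \ref{l.basic}, the union of the sets $V\cap I(\gamma_i)$ is open and dense in $V$, and $\omega(x)\subset H(\gamma_i)$ on $I(\gamma_i)$. For $j\neq i$, the manifold $W^s(\gamma_j)$ misses $I(\gamma_i)$, as otherwise $\gamma_i\to\gamma_j$. So every nonempty open subset of $V\cap I(\gamma_i)$ meets $W^s(\gamma_i)$, and its forward images accumulate on all of $W^u(\gamma_i)$. Baire's theorem now gives (3).

Finally, if $\Lambda=\omega(x)$, then the orbit of $x$ enters the neighbourhood $I(\gamma_1)$ of $\gamma_1$. Hence $\Lambda\subset H(\gamma_1)\subset\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{ThB}}

\noindent
Assume now that $k=1$ and that the periodic orbits are dense in $\Lambda$. We speak of {\em $u$-arcs} and allow them to have endpoints. By Lemma \ref{l.return}(1), $y_p$ is monotone along each $u$-arc in $O_p$.

Let $I$ be the union of the sets $I(\gamma)$ over all periodic orbits $\gamma\subset\Lambda$, and let $Z=\Lambda\setminus I$. The set $Z$ is compact and invariant, and it has no periodic orbits. Since $I$ is invariant and is a union of strong stable manifolds,
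\begin{equation}
\label{e.barrier}
W^{cs}(q)\cap I=\emptyset\quad\text{for }q\in Z\cap\Lambda_a.
\end{equation}
We shrink the sets $O_p$ so that $O_p\subset I$ whenever $p\in I$, and then choose the finite cover and $\delta$ again. We take $\delta$ so small that every $x\in\Lambda$ with $\|X(x)\|>2a$ is the midpoint of a $u$-arc of length $2\delta$. Let $Y\subset\Lambda_a$ be the set of points of $\Lambda$ which are endpoints of a $u$-arc of length $\delta$ contained in $I$.

\begin{lemma}
\label{l.arcs}
There is $T_1>0$ such that $\Lambda\setminus Q\subset\bigcup_{0\leq t\leq T_1}X_t(\ol Y)$.
\end{lemma}

\begin{proof}
Let $\gamma\subset\Lambda$ be a periodic orbit and take $x\in\gamma$ with $\|X(x)\|>2a$. As $I$ is open, $x$ is an endpoint of a $u$-arc $c\subset I$ of some length $r\leq\delta$. Take $O_p$ in the finite cover containing the $2\delta$-ball around $x$. Being periodic, $x$ is not in $S_p$. If $c$ meets $S_p$, then $p\in I$ by \eqref{e.barrier}, so $O_p\subset I$. In that case we replace $c$ by a $u$-arc of length $\delta$ starting at $x$ along which $|y_p|$ increases. In both cases $c\subset I\setminus S_p$. Hence $P_p(c)$ is a $u$-arc in $I$, of length at least $2r$, starting at $P_p(x)\in\gamma$.

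Truncate this arc to length at most $\delta$ and repeat. After finitely many steps all the successive points of $\gamma$ so obtained are in $Y$. By Lemma \ref{l.return}(3), between two of them the orbit is in $Q$ except during an initial time $T_1$, which does not depend on $\gamma$. So $\gamma\setminus Q\subset\bigcup_{0\leq t\leq T_1}X_t(Y)$, and the lemma follows from the density of the periodic orbits.
\end{proof}

\begin{lemma}
\label{l.isolated}
Each $q\in Z\cap\Lambda_a$ has a neighbourhood in which $Z$ is contained in $W^{cs}(q)$. Every point of $Z$ is in the stable manifold of a singularity.
\end{lemma}

\begin{proof}
Suppose that $q_i\to q$ with $q_i\in Z\setminus W^{cs}(q)$. Applying the flow and discarding finitely many terms, we can assume $q\notin Q$. By Lemma \ref{l.arcs}, after passing to a subsequence and flowing back by a convergent sequence of times, we can assume instead that $q_i\in\ol Y$ for all $i$.

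In the coordinates $(y,z)$ at $q$, the disks $W^{cs}(q)$ and $W^{cs}(q_i)$ contain graphs of real functions over a fixed $z$-ball. Any two of these graphs are equal or disjoint. Those of the $q_i$ converge to that of $q$ and differ from it. So we can find $q_j$, arbitrarily close to $q$, in the interior of an arbitrarily thin strip bounded by the graphs of $q$ and of some $q_i$. There are points of $Y$ in this strip close to $q_j$. Along a $u$-arc starting at such a point, $y$ varies with speed at least $1/C$. Thus an arc of length $\delta$ crosses one of the two graphs, which contradicts \eqref{e.barrier}.

If the forward orbit of $q\in Z$ does not converge to a singularity, then it accumulates at some $q'\in Z\setminus Q$. By the first assertion, all its passages close to $q'$ lie in $W^{cs}(q')$. So a point $q''$ of the orbit returns to $W^{cs}(q'')$ at arbitrarily large times. Lemma \ref{l.basic} then gives a periodic orbit in $Z$, which is impossible.
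\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
The second assertion follows from the first and Theorem \ref{ThA}. Suppose that $\Lambda$ is not attracting. By Lyapunov stability, an $\omega$-limit set which meets $\Lambda$ is contained in it. So there are nonempty compact invariant sets $K_i$, disjoint from $\Lambda$, in a sequence of neighbourhoods shrinking to $\Lambda$. They miss $I$ and the stable manifolds of the singularities of $\Lambda$. In particular they accumulate only on $Z$.

Consider the singularities of $\Lambda$ with one-dimensional unstable manifold. Their local unstable manifolds meet the exit faces in finitely many {\em exit points}. Let $\mathcal E$ be the set of exit points which lie in $Z$. Since $K_i\not\subset Q$, the sets $K_i$ accumulate at a point of $Z\cap\Lambda_a$. By Lemmas \ref{l.isolated} and \ref{l.return}(3), they also accumulate at a point of $\mathcal E$.

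By Lemma \ref{l.isolated}, each $e\in\mathcal E$ has a compact neighbourhood $N_e\subset O_e$ with $Z\cap N_e\subset S_e$. We take it so small that each of its points is joined to $S_e$ by a $u$-arc in $O_e$. The supremum of $|y_e|$ on $K_i\cap N_e$ tends to $0$ as $i\to\infty$.

Fix a large $i$ and let $x\in K_i\cap N_e$, so that $y_e(x)\neq0$. Let $c$ be a $u$-arc from $x$ to $S_e$, with its endpoint in $S_e$ removed. By Lemma \ref{l.return}(3), the $u$-arc $P_e(c)$ is uniformly close to an exit point $e'$ and converges to it at its open end. Since $P_e(x)\in K_i$ and $i$ is large, we have $e'\in\mathcal E$ and $P_e(c)\subset N_{e'}$. As $y_{e'}$ is monotone along $P_e(c)$,
$$
|y_{e'}(P_e(x))|\geq C^{-1}\operatorname{length}P_e(c)\geq6C\operatorname{length}c\geq6|y_e(x)|.
$$
We can repeat this argument indefinitely, with the same $i$, starting from $P_e(x)\in K_i\cap N_{e'}$. This is absurd because the functions $y_e$ are bounded on the sets $N_e$.
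\end{proof}

\section{Proof of Theorem \ref{ThC}}

\noindent
We start with the interval dynamics. A {\em pair} consists of numbers $0<\zeta<\alpha<\beta$ and $b\in[\alpha,\beta]$, together with decreasing homeomorphisms
$$
f_0:[0,\zeta]\to[0,b],\qquad f_1:[\alpha,\beta]\to[0,\beta]
$$
which expand distances by at least $2$. We regard a pair as one partially defined map, and denote by $R$ the compact set of points at which all its iterates are defined. A continuous family of pairs, parametrized by a compact interval, is {\em full} if $b=\alpha$ at one endpoint and $b=\beta$ at the other. The renormalization below is a form of period doubling. Its combinatorics also occurs for negative $\beta$-transformations \cite{ls}.

\begin{lemma}
\label{l.renorm}
Every full family contains a pair for which there are numbers $\beta_m\downarrow0$ with the following properties. The set $R_m$ of points of $R$ whose forward orbit avoids $[0,\beta_m]$ is compact, and a point of the domain is in $R_m$ if and only if its image is. Moreover, $\bigcup_mR_m$ contains periodic points arbitrarily close to $0$.
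\end{lemma}

\begin{proof}
Put $\beta'=\zeta$, $\alpha'=f_0^{-1}(\zeta)$ and $\zeta'=f_0^{-1}(\alpha)$. The map $f_1^2$ is increasing from $[\alpha,f_1^{-2}(\zeta)]\subset[\alpha,\beta)$ onto $[0,\zeta]$. So there is a parameter subinterval on which $b'=f_1^2(b)$ is defined, stays in $[\alpha',\beta']$, and runs from one endpoint to the other. There the maps
$$
f_1^2\circ f_0:[0,\zeta']\to[0,b'],\qquad f_0:[\alpha',\beta']\to[0,\beta']
$$
form a new full family, with $\beta'\leq\beta/2$. The new pair is the first return map to $[0,\beta']$, because the remaining interval $(\zeta',\alpha')$ is sent into the hole $(\zeta,\alpha)$.

Repeat this construction and take a parameter in the intersection of the nested intervals. Let $\zeta_m,\alpha_m,\beta_m$ be the numbers of the $m$th pair. By induction, every point of $R\cap[0,\beta_m]$ returns to $[0,\beta_m]$, and $R$ misses $(\zeta_m,\alpha_m)=(\beta_{m+1},\alpha_m)$. The first fact gives the invariance of $R_m$. The second shows that $R\cap[0,\beta_m]$ is open in $R$, so $R_m$ is compact. Finally, the branch on $[\alpha_m,\beta_m]$ has a fixed point, and this is a periodic point in $R_{m+1}$.
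\end{proof}

We now construct a flow in dimension $d+1$. Put $k=d-1$ and $B=\{x\in\R^k:|x|\leq10\}$. We identify a real number $u$ with the point $(u,0,\dots,0)$, and call the set of these points the {\em axis}. A diffeomorphism of $B$ is {\em admissible} if it is joined to the identity by a smooth isotopy supported in $\{|x|<9\}$.

\medskip\noindent{\em The plugs.}
On $B\times[0,1]$ take a smooth vector field $(\rho(x,t)x,\vartheta(x,t))$, where $\rho\geq0$ and $\vartheta$ depend only on $|x|$ and $t$, such that:
\begin{itemize}
\item it equals $\partial_t$ outside a compact subset of $\{|x|<1\}\times(1/3,2/3)$;
\item $\rho>0$ wherever $\vartheta\leq0$;
\item $\vartheta(0,\cdot)$ has exactly two zeros $t_0<t_1$, both simple, and the field equals $(2x,t_0-t)$ near $(0,t_0)$.
\end{itemize}
This is a Cherry plug, with a saddle at $(0,t_0)$ and a source at $(0,t_1)$. Since $|x|$ does not decrease along orbits, every orbit with $x\neq0$ leaves through $t=1$. The transition map is radial, and it sends $B\setminus\{0\}$ onto the complement of a closed ball, whose boundary is where the unstable manifold of the saddle exits. Near $0$ the radius of the image is a smooth function of $\sqrt{|x|}$ with nonzero derivative. Composing with an admissible outward radial diffeomorphism, we obtain a radial diffeomorphism
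$$
\Pi:B\setminus\{0\}\to\{1<|x|\leq10\},\qquad|\Pi(x)|\geq|x|,
$$
whose derivative has conorm bounded away from zero.

Let $G_1$ be the identity of $B$. For $j=0,2,3,4$ let $G_j=\Psi_j\circ\Pi$ and $\Omega_j=\Psi_j(\{|x|<1\})$, where the $\Psi_j$ are the following admissible diffeomorphisms.

The map $\Psi_0$ changes only the first coordinate, depends smoothly on a parameter $b\in[0,1]$, and is the translation by $1+b$ on the unit ball. So $\partial\Omega_0$ meets the axis at $b$ and $b+2$.

If $k=1$, take $\Psi_j$ with $\Omega_j=(0,2)$ for $j\geq2$. If $k\geq2$, write $x=(x',w)\in\R^{k-1}\times\R$. Let $\phi(x')\geq0$ be a $C^1$ small smooth function, vanishing only at $0$, to be chosen later. For $j\geq2$ we require
\begin{equation}
\label{e.holes}
\Omega_j\cap\{|x|\leq2\}=\{(-1)^jw<\phi(x')\}\cap\{|x|\leq2\}.
\end{equation}
To achieve this, first map the unit ball onto a fixed smooth convex body which agrees with the half-space $\{(-1)^jw\leq0\}$ in $\{|x|\leq3\}$. Then apply the shear $w\mapsto w+(-1)^j\phi(x')$, cut off by a fixed bump function. For every $k$ we have
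\begin{equation}
\label{e.touch}
(0,1]\subset\Omega_j\quad\text{and}\quad0\in\partial\Omega_j\qquad(j\geq2).
\end{equation}
There is $\kappa\in(0,1)$, independent of $b$ and $\phi$, such that every $DG_j$ has conorm at least $2\kappa$.

\medskip\noindent{\em The base map.}
The polynomial $s\prod_{j=1}^k(s+10j)-1$ has one root in $(0,1)$ and one root within distance $1$ of each $-10j$. Its companion matrix defines an Anosov automorphism of $\T=\T^{k+1}$. Use linear coordinates $(x,z)\in\R^k\times\R$ along its eigenvectors, where $z$ is the stable, or {\em vertical}, coordinate. The unstable part $\mathsf A$ is diagonal with entries less than $-9$.

The derived-from-Anosov construction \cite{s}, \cite{w} gives a $C^\infty$ diffeomorphism $g$ of $\T$ which lifts to a map $(x,z)\mapsto(\mathsf Ax,*)$. It has a fixed source, and a topologically mixing hyperbolic attractor $\mathcal A$ which attracts every other point and contains a fixed point $q_0$. The stable direction of $\mathcal A$ is vertical. Locally $\mathcal A$ is a Cantor set of unstable leaves, and each leaf is a graph over $\R^k$ and is dense in $\mathcal A$.

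After translating the coordinates and rescaling $x$, we can find a small embedded box $\mathcal B=B\times J$, missing $q_0$ and the source, as follows. The compact interval $J$ is divided into five consecutive intervals, each of the five corresponding {\em sub-boxes} meets $\mathcal A$, and their six horizontal faces miss $\mathcal A$. Let $\mathcal U$ be an open neighbourhood of $\mathcal A$ whose closure misses these faces and the source. Take an open interval $J'$ with $\ol{J'}\subset\operatorname{int}J$ and $\ol{\mathcal U}\cap\mathcal B\subset B\times J'$, and put
$$
\Sigma=\mathcal U\cup(\operatorname{int}B\times J').
$$
A {\em fibre} is a maximal vertical segment in $\Sigma$. Fibres have bounded length, because vertical lines are uniformly dense in $\T$ and $\ol\Sigma$ misses the source. A fibre which meets $\mathcal B$ is contained in it. A {\em horizontal disk of radius $r$} is the graph of a smooth function $z(x)$ over an open ball of radius $r$.

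Let $h=g^\ell$ and $L=\mathsf A^\ell$, where $\ell$ is odd and so large that $9^\ell\kappa\geq4$ and the following hold.
\begin{itemize}
\item[(a)] $h$ maps $\ol\Sigma\cup\mathcal B$ into $\mathcal U$, and contracts vertical vectors there by at least $1/2$.
\item[(b)] If $D\subset\Sigma$ is a horizontal disk of radius $\kappa/8$, then $h(D)$ meets every fibre which meets $h(\ol\Sigma)$, and it contains a graph over $B$ in each sub-box.
\item[(c)] For $i=0,1$ there is $a_i\in B$, close to the point $i$ of the axis, such that $h$ maps $(a_i+L^{-1}B)\times J$ into the second sub-box if $i=0$, and into the fourth if $i=1$, by $(x,z)\mapsto(L(x-a_i),*)$.
\end{itemize}
Property (a) holds since $\ol\Sigma\cup\mathcal B$ is a compact subset of the basin of $\mathcal A$. For (b), note that $h(D)$ is a graph over a very large ball and lies in a very thin neighbourhood of $\mathcal A$. As $\mathcal A$ is transversally a Cantor set, $h(D)$ closely follows a large disk of a leaf, and large disks of leaves are almost dense in $\mathcal A$. For (c), mixing gives a point of $\mathcal A\cap\mathcal B$, with $x$ close to $i$, whose image is in the required sub-box. This determines $a_i$, and by (a) the image of $(a_i+L^{-1}B)\times J$ cannot cross a horizontal face.

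Call {\em slab} the region between two disjoint smooth graphs over $B$. The images in (c) are slabs $\mathcal B_0,\mathcal B_1$, and they leave three complementary slabs $\mathcal B_2,\mathcal B_3,\mathcal B_4$ in $\mathcal B$, each containing a sub-box. The top and bottom faces of all five miss $h(\ol\Sigma)$. We shrink the slabs vertically so that they are disjoint, lie in $B\times J'$, and still cover $h(\ol\Sigma)\cap\mathcal B$. Finally, take an admissible diffeomorphism $\Theta$, with conorm at least $1/2$, which is the translation by $a_i-i$ on the $1/4$-ball around $i$ for $i=0,1$. The {\em address} of $p=(x,z)\in\Sigma\cap\operatorname{int}\mathcal B$ is $\pi(p)=\Theta^{-1}(x)$.

\medskip\noindent{\em The choice of $b$ and $\phi$.}
Define $f$ on an open subset of $B$ by
$$
f(x)=\begin{cases}G_0(Lx)&\text{if }Lx\in\operatorname{int}B\setminus\{0\},\\ L(x-1)&\text{if }L(x-1)\in\operatorname{int}B.\end{cases}
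$$
Let $-N$ be the first entry of $L$, and take $b\in[1-1/N,1]$. The map $f$ preserves the axis and multiplies the distance to it by at least $9^\ell$. On the axis, it sends $(-10/N,0)$ into $(b+2,10)$, which is outside its domain. It decreases from $b$ to $-10$ on $(0,10/N)$, vanishing at some point $\zeta$, and it equals $N(1-u)$ near $1$. It follows that
$$
f^{-1}([0,1])=(0,\zeta]\cup[1-1/N,1],
$$
and that every infinite forward $f$-orbit lies in this set. The two restrictions, with $f_0(0)=b$, form a full family of pairs parametrized by $b$. We fix $b$ and the sets $R_m$ as in Lemma \ref{l.renorm}. Note that $0,b\notin R_m$.

Suppose $k\geq2$. Let $\mathcal K$ be the set of points having an infinite backward $f$-orbit which accumulates at $0$. Each of them is an iterate of points arbitrarily close to $0$. Since $f$ is continuous on its open domain, there is a sequence $x_i=(x_i',w_i)\to0$, with $|x_i|<1$ and $w_i\neq0$, such that $\mathcal K$ lies in the closure of the union of the forward $f$-orbits of the $x_i$. We choose $\phi$ so that
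\begin{equation}
\label{e.phi}
\phi(x_i')<|w_i|\quad\text{for all }i.
\end{equation}
A sum of bump functions on dyadic annuli, with sufficiently small positive coefficients, will do. This choice does not affect $f$.

\medskip\noindent{\em The flow.}
Let $M$ be the quotient of $\T\times[0,1]$ by $(p,1)\sim(h(p),0)$, and regard $\Sigma$ as a subset of the level $t=1$. We modify the suspension field $\partial_t$ in $\mathcal B\times[0,1]$. On the slab $\mathcal B_j$ let $\bar z\in[-1,1]$ be the coordinate which is affine on vertical segments. Let $Y_j$ be a vector field on $B\times[0,1]$ with transition map $\Theta\circ G_j$. It consists of the Cherry plug, omitted if $j=1$, followed by an isotopy during $2/3<t<5/6$. On $\mathcal B_j\times[0,1]$ define $X$ by
$$
(\dot x,\dot t)=Y_j(x,t),\qquad\dot{\bar z}=-\mu(x,t)\bar z.
$$
Here $\mu\geq0$ is smooth, is supported in $\{|x|<19/2\}\times(0,1)$, and equals a constant $\mu_0>1$ on $\{|x|\leq9\}\times[1/6,5/6]$. We take $\mu_0$ so large that the transition map $\mathcal G$ does not expand vertical vectors. Extend $X$ smoothly to $M$, with $X=\partial_t$ outside $\mathcal B\times[0,1]$. Forward orbits from $\Sigma$ cross $\mathcal B\times[0,1]$ only within the slabs, so the extension plays no role. Let $\sigma_j$, $j\neq1$, be the saddle of the $j$th plug at $\bar z=0$.

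The return map to $\Sigma$ is $P=\mathcal G\circ h$. It is defined except on some fibres whose orbits converge to the $\sigma_j$. It sends fibres into fibres, contracts them by $1/2$, and expands the $x$-components of vectors by at least $9^\ell\kappa\geq4$. Its values, and the crossings of the manifolds $W^u(\sigma_j)$ with the level $t=1$, lie in the compact set
$$
\Sigma_0=h(\ol\Sigma)\cup\bigcup_j\bigl(\mathcal B_j\cap\{|x|\leq19/2\}\bigr)\subset\Sigma.
$$
By (c), $\pi(P(p))=f(\pi(p))$ whenever $\pi(p)$ is in the domain of $f$. The union of the forward orbit of $\Sigma_0$ and the manifolds $W^u(\sigma_j)$ is compact and positively invariant. Let $A$ be its maximal invariant set. Every regular orbit of $A$ crosses $\Sigma_0$.

We use three facts from Conley's theory \cite[Chapter II]{c}, valid for flows on compact metric spaces. First, a compact invariant set is attracting if and only if it has a neighbourhood which contains no backward orbit of a point outside the set. Second, an attracting set of the reversed flow has a dual attracting set, which is disjoint from it and contains every compact invariant set disjoint from it; and an attracting set of the flow restricted to an attracting set is attracting. Third, the intersection of all attracting sets containing a periodic orbit is the set of points reached from that orbit by pseudo-orbits with arbitrarily small jumps.

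\begin{lemma}
\label{l.sh}
The set $A$ is attracting and sectional-hyperbolic, with $\dim F=d$.
\end{lemma}

\begin{proof}
A backward orbit which stays close to $A$ either converges to some $\sigma_j$ or crosses $\Sigma$ infinitely often. In both cases it lies in $A$. So $A$ is attracting.

The vertical line field $E$ is invariant over $A$. Consider the quotient cocycle on $\mathcal Q=T_AM/E$ and an ergodic measure on $A$. For the Dirac measure at $\sigma_j$, the Lyapunov exponent of $E$ is $-\mu_0$, and those of $\mathcal Q$ are $-1,2,\dots,2$. For any other ergodic measure, almost every orbit crosses $\Sigma_0$ with positive frequency. By the estimates on $P$, the exponent of $E$ is then negative, while $\mathcal Q$ has one zero exponent, along $X$, and $k$ positive ones.

In all cases, the cocycles on $E$, on $\operatorname{Hom}(\mathcal Q,E)$ and on the dual of $\bigwedge^2\mathcal Q$ have only negative exponents. A continuous linear cocycle over a compact set which has this property for every ergodic measure is uniformly contracting \cite{sc}. The contraction of $\operatorname{Hom}(\mathcal Q,E)$ says that the graph transform contracts the space of continuous complements of $E$. Its fixed point is an invariant complement $F\cong\mathcal Q$, and the three contractions are the three inequalities defining sectional-hyperbolicity.
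\end{proof}

Let $\gamma\subset A$ be the periodic orbit through $q_0$, and let $\mathcal F$ be the union of the fibres which meet $W^u(\gamma)$. The set $\mathcal F$ is forward invariant under $P$, where $P$ is defined.

\begin{lemma}
\label{l.cover}
The manifold $W^s(\gamma)$ is dense in $\Sigma$, and $H(\gamma)=\ol{W^u(\gamma)}$. The set $\mathcal F$ contains $\Sigma_0\setminus\operatorname{int}\mathcal B$, and every point whose address lies outside $\ol{\Omega_j}$ for some $j\geq2$.
\end{lemma}

\begin{proof}
Let $D\subset\Sigma$ be a horizontal disk of radius $r$. Then $h(D)$ contains a horizontal disk $D'$ of radius $r'=\min(9^\ell r,1/4)$. If $D'$ misses $\mathcal B\cap\{|x|\leq9\}$, then $\mathcal G(D')$ is a horizontal disk of the same radius. Otherwise $D'$ lies in one slab. It then contains a horizontal disk of radius $r'/2$ which misses $x=0$, and whose image under $\mathcal G$ contains a horizontal disk of radius $\kappa r'/2$. In both cases $P(D)$ contains a horizontal disk of radius $\min(2r,\kappa/8)$.

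So some iterate of $D$ contains a horizontal disk of radius $\kappa/8$. By (b), the next iterate meets every fibre through $\Sigma_0\setminus\operatorname{int}\mathcal B$, and every fibre with address outside some $\ol{\Omega_j}$, $j\geq2$. Taking $D\subset W^u(\gamma)$ gives the assertion on $\mathcal F$. The fibre through $q_0$ lies in $W^s(\gamma)$, so every horizontal disk in $\Sigma$ meets $W^s(\gamma)$ transversally. This gives the other assertions.
\end{proof}

Define $\Lambda\subset A$ as the intersection of all attracting sets containing $\gamma$. It is Lyapunov stable and sectional-hyperbolic, and it contains $H(\gamma)$. By Lemma \ref{l.cover}, $A\subset\ol{W^s(\gamma)}$, so every point of $\Lambda$ is joined to $\gamma$ by pseudo-orbits in both directions. Hence $\Lambda$ is the chain recurrence class of $\gamma$.

Let $p\in A\cap\Sigma\cap\operatorname{int}\mathcal B$. According to the slab from which its orbit has just come, one of the following holds:
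\begin{itemize}
\item[(i)] $p=P(p')$, where $p'\in A\cap\Sigma$ has address in the domain of $f$;
\item[(ii)] $p\in W^u(\sigma_0)$ and $\pi(p)\in\partial\Omega_0$;
\item[(iii)] $\pi(p)\notin\Omega_j$ for some $j\geq2$.
\end{itemize}
Let $\mathcal R_m$ be the union of the orbits of $A$ through points with address in $R_m$.

\begin{lemma}
\label{l.repeller}
The sets $\mathcal R_m$ are disjoint from $\Lambda$, and every neighbourhood of $\Lambda$ contains a periodic orbit of one of them.
\end{lemma}

\begin{proof}
If $\pi(p)\in R_m$, then (ii) fails because $b,b+2\notin R_m$, and (iii) fails by \eqref{e.touch}. So (i) holds, and $\pi(p')\in R_m$ by Lemma \ref{l.renorm}. Thus every crossing of $\mathcal R_m$ with $\Sigma$ has address in $R_m$. The return times are bounded there, so $\mathcal R_m$ is compact.

Suppose that a forward orbit in $A$ stays close to $\mathcal R_m$. Its addresses are close to $R_m$, so they form an infinite $f$-orbit avoiding $[0,\beta_m]$. Hence the orbit lies in $\mathcal R_m$. This shows that $\mathcal R_m$ is attracting for the reversed flow on $A$. Its dual is an attracting set of $X$ which contains $\gamma$ and misses $\mathcal R_m$. Therefore $\Lambda\cap\mathcal R_m=\emptyset$.

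The orbit of a point with address close to $0$ passes close to $\sigma_0$ or converges to it. By \eqref{e.touch} and Lemma \ref{l.cover}, $W^u(\gamma)$ contains such points, so $\sigma_0\in\Lambda$. Since $P$ contracts fibres, each periodic point of $f$ in $R_m$ is the address of a periodic point in $\mathcal R_m$. By Lemma \ref{l.renorm}, these periodic orbits pass arbitrarily close to $\sigma_0$. By Lyapunov stability, they lie in arbitrarily small neighbourhoods of $\Lambda$.
\end{proof}

\begin{lemma}
\label{l.transitive}
If $k\geq2$, then $\Lambda=H(\gamma)$.
\end{lemma}

\begin{proof}
We first show that $W^u(\sigma_j)\subset H(\gamma)$. Orbits which enter the $j$th plug at points $x\to0$ along a ray accumulate on the separatrix of $\sigma_j$ in the direction of that ray. So it suffices that $W^u(\gamma)$ enters the plug along initial segments of a dense set of rays. For $j\geq2$ this follows from (b). For $j=0$, Lemma \ref{l.cover} and \eqref{e.holes} show that $\mathcal F$ contains all points with address in $\{|w|>\phi(x'),\ |x|\leq2\}$. As $D\phi(0)=0$, this set contains an initial segment of every ray not contained in $\{w=0\}$, and so does its image under $L$.

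By the same inclusion and \eqref{e.phi}, the points with address $x_i$ are in $\mathcal F$. By forward invariance, all points with address in $\mathcal K$ are in $\ol{\mathcal F}$.

It remains to consider $p\in\Lambda\cap\Sigma$ with an infinite backward orbit $p_j=P^{-j}(p)$ in $\Lambda$. We claim that $p_j\in\ol{\mathcal F}$ for infinitely many $j$. By Lemma \ref{l.cover}, this is so if infinitely many $p_j$ are outside $\operatorname{int}\mathcal B$ or satisfy (iii). Otherwise (i) holds for all large $j$, and the addresses $\pi(p_j)$ form a backward $f$-orbit. If this orbit accumulates at $0$, then it lies in $\mathcal K$ and the claim holds. If not, it stays in a compact subset of the domain of $f$, because $|f|>9$ near the outer boundary of that domain. Then an accumulation point $q\in\Lambda$ of $(p_j)$ has an address whose forward $f$-orbit is infinite and bounded away from $0$. So $q\in\mathcal R_m$ for some $m$, which contradicts Lemma \ref{l.repeller}. The claim follows.

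Take $j$ with $p_j\in\ol{\mathcal F}$, and $p'\in\mathcal F$ so close to $p_j$ that $P^j(p')$ is defined and close to $p$. The fibre of $p'$ contains a point of $W^u(\gamma)$, and $P^j$ contracts it by $2^{-j}$. Since fibres have bounded length and $j$ can be arbitrarily large, $p\in\ol{W^u(\gamma)}=H(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
For $n=d+1$, the set $\Lambda$ has all the stated properties by Lemmas \ref{l.sh} to \ref{l.transitive}. For $n>d+1$, take the product of $X$ with a north--south flow on the sphere of dimension $n-d-1$, whose sink $s$ contracts strongly enough. The set $\Lambda\times\{s\}$ has the same properties, with the new directions added to $E$.
\end{proof}

\end{document}
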